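\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip,hyperref}
\usepackage[margin=1.0in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Hh}{\widehat{H}}
\newcommand{\HP}{HH^{per}_*}
\newcommand{\KS}{\mathrm{KS}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\UConf}{\mathrm{UConf}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}

\begin{document}
\title{Generators for the Kontsevich-Soibelman operations\\ over an arbitrary ground ring}
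\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen showed that, in characteristic $p$ and under a K\"unneth hypothesis, the Kontsevich-Soibelman operations on the periodic cyclic homology of a dg algebra are generated by $p$-fold equivariant cap products. We prove a generation theorem over every commutative ring, for $\Z$-graded and $\Z/2$-graded algebras, assuming only that the Hochschild cohomology is a projective module. The generators are the equivariant cap products for cyclic groups whose order is a prime power dividing the characteristic. They generate a $t$-adically dense subalgebra, and the whole algebra when the Hochschild cohomology is a finitely generated module. Examples show that neither projectivity nor the closure can be omitted. In particular, Chen's generation statement is false without a hypothesis. The main topological input is a computation of the integral $S^1$-Tate cohomology of the configuration spaces of a cylinder.
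\end{abstract}

\tableofcontents

\section{Introduction}
We study what becomes of the classification of Kontsevich-Soibelman operations in \cite{Che1} when its assumptions on the ground ring and on the Hochschild cochains are removed.

\subsection{Context}
Let $\A$ be a unital dg or d$(\Z/2)$g algebra over a commutative ring $R$, and write
\[
E=CC^*(\A),\qquad M=CC_*(\A)
\]
for its Hochschild cochains and chains. By work of Kontsevich and Soibelman \cite{KS}, configurations of points on a cylinder act on $M$, each point taking an input from $E$. Chen \cite{Che1} made this action equivariant for the rotation of the cylinder. An $S^1$-Tate class $\alpha$ of the unordered configuration space $\UConf_n(\CC^*)$ and a class $\phi\in H^*_{\Sigma_n}(E^{\otimes n})$ then determine an endomorphism $\Xi(\alpha)(\phi)$ of $\HP(\A)$, called a \emph{Kontsevich-Soibelman operation of arity $n$}. We write $\KS(\A)$ for the $R((t))$-algebra generated by these endomorphisms. The problem posed in \cite{Che1} is to describe it.

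The answer in \cite[Theorem 1.1]{Che1} concerns two kinds of rings. If $\mathbb{Q}\subset R$, then $\KS(\A)$ consists of scalars. If $\F_p\subset R$, it is generated by the two components $\prod_1^{C_p}(\phi,-)$ and $\prod_2^{C_p}(\phi,-)$ of the $p$-fold equivariant cap product of \cite{Che2}, with $\phi\in H^*_{\Sigma_p}(E^{\otimes p})$, provided that all the maps
\begin{equation}\label{eq:chen}
(E^{\otimes k_1})^{h\Sigma_{k_1}}\otimes\cdots\otimes (E^{\otimes k_l})^{h\Sigma_{k_l}}\longrightarrow (E^{\otimes (k_1+\cdots+k_l)})^{h(\Sigma_{k_1}\times\cdots\times\Sigma_{k_l})}
\end{equation}
are quasi-isomorphisms whose sources satisfy the K\"unneth formula. Chen verifies this for $\Z$-graded algebras over a field with bounded Hochschild cohomology. He notes that it seldom holds in the $\Z/2$-graded case, where he treats the operations for which $\phi$ is a tensor power of one even cocycle \cite[Theorem 1.3]{Che1}. Rings such as $\Z$ and $\Z/p^2$ are not covered.

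\subsection{Main results}
The vertices of a regular $q$-gon give a $C_q$-equivariant map $\cap:E^{\otimes q}\otimes M\to M$. For a Tate class $\psi\in\Hh_{C_q}(E^{\otimes q})$ we put
\begin{equation}\label{eq:Pi}
\Pi_q(\psi):\ \HP(\A)\xrightarrow{\ \res\ }\Hh_{C_q}(M)\xrightarrow{\ \psi\cap-\ }\Hh_{C_q}(M)\xrightarrow{\ \tr\ }\HP(\A),
\end{equation}
where $\res$ and $\tr$ are the restriction and transfer for $C_q\subset S^1$. A homogeneous class $a\in HH^*(\A)$ is a map to $E$ from a free module $Ra$ of rank one. If $\psi$ comes from $\Hh_{C_q}((Ra)^{\otimes q})$, we call $\Pi_q(\psi)$ a \emph{$C_q$-equivariant cap product with $a$}. The $t$-adic topology on operations is defined in Section 2.2.

\begin{thm}\label{thm:main}
Let $R$ be any commutative ring, and suppose that $HH^*(\A)$ is a projective $R$-module. Let $\G$ be the $R((t))$-algebra generated by the $C_q$-equivariant cap products with homogeneous classes $a\in HH^*(\A)$, where $q$ runs over the prime powers dividing $\operatorname{char}R$ (all prime powers if $\operatorname{char}R=0$), and $a$ is even unless $q$ is prime.
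\begin{enumerate}[label=\roman*)]
\item $\G$ is a $t$-adically dense subalgebra of $\KS(\A)$.
\item $\G=\KS(\A)$ if $HH^*(\A)$ is a finitely generated $R$-module, or if $\A$ is $\Z$-graded and $HH^*(\A)$ is bounded below.
\end{enumerate}
\end{thm}

Over a field, projectivity is automatic. As in \cite{Che1}, write $\bigcap_i^{C_p}(a,-)=\prod_i^{C_p}(a^{\otimes p},-)$.

\begin{cor}\label{cor:field}
For every dg or d$(\Z/2)$g algebra $\A$ over a field of characteristic $p$, the operations $\bigcap_1^{C_p}(a,-)$ and $\bigcap_2^{C_p}(a,-)$, $a\in HH^*(\A)$, generate a dense subalgebra of $\KS(\A)$. They generate $\KS(\A)$ if $HH^*(\A)$ is finite dimensional, and so for every smooth and proper $\A$ in either grading.
\end{cor}

Without projectivity, compositions have to be formed before passing to cohomology. In Section 2.3 we attach to a class $\psi\in H^*_{C_p^r}(E^{\otimes pr})$ an \emph{$r$-step cap product} $\Pi_p^{(r)}(\psi)$. On cross products it is given by
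\begin{equation}\label{eq:cross}
\Pi^{(r)}_p(\psi_1\times\cdots\times\psi_r)=\pm\,\Pi_p(\psi_1)\circ\cdots\circ\Pi_p(\psi_r).
\end{equation}

\begin{thm}\label{thm:general}
Let $R$ and $\A$ be arbitrary, and let $L$ be a Kontsevich-Soibelman operation of arity $n\geq1$.
\begin{enumerate}[label=\roman*)]
\item $nL=0$. Hence $\KS(\A)$ consists of scalars whenever $\HP(\A)$ has no $\Z$-torsion.
\item $L$ is an $R((t))$-linear combination of endomorphisms
\[
\Pi_q(c\,\phi),\quad c\in\Hh_{C_q}(R),\ \phi\in H^*_{\Sigma_q}(E^{\otimes q}),\qquad\text{and}\qquad \Pi_p^{(r)}(\psi),\quad \psi\in H^*_{\Sigma_p^r}(E^{\otimes pr}),
\]
where $q$ is a prime power dividing $n$, $p$ is a prime dividing $n$, and $pr\leq n$. If $\F_p\subset R$, the second kind suffices.
\item Suppose that the cross product $H^*_{\Sigma_p}(E^{\otimes p})^{\otimes r}\to H^*_{\Sigma_p^r}(E^{\otimes pr})$ is onto for all $r$ and all primes $p$ not invertible in $R$. Then the $\Pi_q(c\,\phi)$ generate $\KS(\A)$. If $\F_p\subset R$, only $q=p$ is needed.
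\end{enumerate}
\end{thm}

The hypothesis of iii) follows from the assumption on \eqref{eq:chen}, so Theorem \ref{thm:general} contains the classification of \cite[Theorem 1.1]{Che1}. One would like that classification to hold with no hypothesis. It does not, and the next theorem accounts for each qualification in Theorem \ref{thm:main}: projectivity, the closure, and the higher prime powers.

\begin{thm}\label{thm:sharp}
\begin{enumerate}[label=\roman*)]
\item Let $p$ be any prime, $R=\F_p[s]$, and let $\A$ be the Koszul dg algebra resolving $R/(s)$. Some operation of arity $p^2$ lies outside the closure of the algebra generated by all $\prod_1^{C_p}(\phi,-)$ and $\prod_2^{C_p}(\phi,-)$.
\item Let $p$ be odd, $R=\F_p$, and let $\A$ be a polynomial ring in countably many variables, regarded as a d$(\Z/2)$g algebra. Some operation of arity $3p$ lies outside the algebra generated by all $\prod_1^{C_p}(\phi,-)$ and $\prod_2^{C_p}(\phi,-)$.
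\item Let $R=\Z/n$ and $\A=R\times R$. Some operation of arity $n$ has additive order exactly $n$. If $n$ is a prime power, this operation lies outside the closure of the algebra generated by all operations of smaller arity.
\end{enumerate}
\end{thm}

The algebra in i) is proper but not smooth. We do not know whether the conclusion of Theorem \ref{thm:main} can fail for a smooth and proper algebra whose Hochschild cohomology is not projective.

\subsection{Methods of proof}
\textbf{Integral Tate cohomology.} Chen computes the mod $p$ Tate cohomology of $\UConf_n(\CC^*)$ by localizing to the $C_p$-fixed points and applying results of Cohen \cite{Coh} and Rossi \cite{Ros}. We start from the same localization and identify the first Bockstein differential. Its homology is so small that all higher torsion has to come from the orbit of the regular $n$-gon. The rest of the integral Tate complex is then detected modulo primes, and this gives generators for all coefficient rings at once (Theorem \ref{thm:tate}).

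\textbf{Replacing the K\"unneth formula.} The Tate cohomology of two concentric $p$-gons contains classes that are not cross products, already over $\Z$. When $HH^*(\A)$ is projective, we show that the missing classes are supported where the two polygons are aligned. On that locus the two inputs can be merged by the cup product.

\textbf{Counterexamples.} For Theorem \ref{thm:sharp} i) and ii) we find a subspace of $\HP(\A)$ that is preserved by every $\Pi_p(\psi)$. A commutator formula shows that a suitable operation of higher arity moves the unit class out of it.

\subsection{Relation to other directions}
Equivariant cap products have recently been identified with $p$-curvatures, by Rezchikov \cite{Rez} for certain $\Z$-graded families and by Chen \cite{Che3} for the $t$-connection of a d$(\Z/2)$g algebra. Corollary \ref{cor:field} gives generators for all operations on the smooth and proper d$(\Z/2)$g algebras in characteristic $p$ that occur in \cite{Che3}. In quantum cohomology, operations for cyclic groups of order $p^m$ were used by Seidel \cite{Sei}. Our commutator formula (Lemma \ref{lem:comm}) is an equivariant form of an identity from non-commutative calculus \cite{TT}, in the spirit of the cyclotomic Deligne conjecture of \cite{Rez}. We repeatedly split a $p$-th tensor power into constant words and free orbits. This is a classical device, central for instance to \cite{Kal}.

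\subsection*{Organization}
Section 2 recalls the operadic action and defines the cap products. Section 3 computes the integral Tate cohomology of the configuration spaces. Theorems \ref{thm:general} and \ref{thm:main} are proved in Section 4, and Theorem \ref{thm:sharp} in Section 5.

\section{Equivariant cap products on the periodic cyclic homology}
Complexes are cohomologically graded, tensor products are derived, and equivariant maps are taken in the derived category. Chains $C_*(X)$ have coefficients in $R$ unless stated otherwise. Laurent series in $t$ are understood in the graded sense.

\subsection{The circle and its finite subgroups}
We write $H_G(X)=H^*(X^{hG})$, and $\Hh_G(X)=H_G(X)[t^{-1}]$ for $G=S^1$ or $C_q$. An $S^1$-complex can be represented by a mixed complex $(X,d,B)$, and $\Hh_{S^1}(X)$ is then the cohomology of its \emph{Tate complex} $(X((t)),d+tB)$.

For a $C_q$-complex $Y$ put $\Ind_qY=C_*(S^1)\otimes_{C_q}Y$. The cell structure on the circle with vertex set $C_q$ gives an exact triangle of $C_q$-complexes
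\begin{equation}\label{eq:triangle}
Y\longrightarrow\Ind_qY\longrightarrow Y[1].
\end{equation}
By Poincar\'e duality the second arrow exhibits $\Ind_qY$ as the coinduction of $Y[1]$. Shapiro's lemma therefore gives a $t$-linear isomorphism
\begin{equation}\label{eq:shapiro}
\tr:H^*_{C_q}(Y)\xrightarrow{\ \cong\ }H^{*-1}_{S^1}(\Ind_qY),
\end{equation}
whose inverse is restriction to $C_q$ followed by that arrow. In particular $q$ annihilates $\Hh_{S^1}(\Ind_qY)$.

For an $S^1$-complex $X$, composing \eqref{eq:shapiro} with the action map $\Ind_qX\to X$ gives the transfer used in \eqref{eq:Pi}. Moreover $\Ind_q(Y)\otimes X\simeq\Ind_q(Y\otimes X)$. We call complexes of the form $\Ind_1Y$ \emph{free}. A free complex has zero Tate cohomology, and so does its tensor product with any $S^1$-complex.

\begin{lemma}\label{lem:cover}
Pulling back a mixed complex $(X,d,B)$ along the $m$-fold cover $S^1\to S^1$ gives $(X,d,mB)$, naturally in $X$. If $mR=0$, the Tate cohomology of the pullback is therefore naturally $H^*(X)((t))$.
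\end{lemma}
\emph{Proof.} The cover induces a unital $A_\infty$-endomorphism of $C_*(S^1;\Z)\simeq\Z[B]/B^2$ whose linear term is $B\mapsto mB$. For $j\geq2$ its $j$-th component on $(B,\dots,B)$ has degree $1-2j$, so it vanishes. \qed

\subsection{Kontsevich-Soibelman operations}
For a complex $V$ set
\[
F_l(V)=C_*(\Conf_l(\CC))\otimes_{\Sigma_l}V^{\otimes l},\qquad U_n(V)=C_*(\Conf_n(\CC^*))\otimes_{\Sigma_n}V^{\otimes n}.
\]
The circle acts on $U_n(V)$ by rotating $\CC^*$ and on $\End(M)$ by conjugation. Configurations on the cylinder $\CC^*$ can be \emph{stacked}, by placing one outside the other. A planar configuration can be \emph{inserted} at a point, using the rotation invariant framing.

We use the following result of \cite[Section 4.2 and Theorem 4.30]{Che1}, which holds over any $R$. There are maps $F_l(E)\to E$ and $S^1$-equivariant maps
\[
\rho:U_n(E)\longrightarrow\End(M)
\]
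which define an action of the two-colored operad of configurations. Thus $\rho$ takes stacking to composition and is compatible with insertion, equivariantly for the circle and the symmetric groups. A point of $\Conf_m(\CC)$ acts by the cup product $\mu:E^{\otimes m}\to E$, the fundamental class of $\Conf_2(\CC)\simeq S^1$ by the Gerstenhaber bracket, and a point of $\Conf_1(\CC^*)$ by the cap product.

A class $\phi\in H_{\Sigma_n}(E^{\otimes n})$ is a $\Sigma_n$-map from a shift of $R$ to $E^{\otimes n}$. Suppressing the shift, it induces $S^1$-maps
\begin{equation}\label{eq:Xi}
C_*(\UConf_n(\CC^*))\longrightarrow U_n(E)\xrightarrow{\ \rho\ }\End(M).
\end{equation}
The operation $\Xi(\alpha)(\phi)$ is the action on $\HP(\A)=\Hh_{S^1}(M)$ of the image of $\alpha$ under \eqref{eq:Xi}. The space $\mathbf{KS}(n,1)$ of \cite{Che1} is equivalent to $\Conf_n(\CC^*)\times S^1$. Its extra circle only adds composites with the Connes operator, which vanish on $\HP(\A)$ \cite[Section 5.1]{Che1}. So we obtain the same operations.

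For $m\in\Z$, let $\mathcal{O}_m$ consist of the endomorphisms of $\HP(\A)$ induced by $t^mH_{S^1}(\End(M))$. Since $\mathcal{O}_m\mathcal{O}_{m'}\subset\mathcal{O}_{m+m'}$, these subgroups are a basis of neighbourhoods of zero for a ring topology on their union. We call it the \emph{$t$-adic topology}.

\subsection{Regular polygons}
Put $N_q(V)=\Ind_q(V^{\otimes q})$. The orbit of the regular $q$-gon gives a map $N_q(E)\to U_q(E)$. Let $\nu_q:N_q(E)\to\End(M)$ be its composite with $\rho$. Stacking $r$ regular $p$-gons gives
\[
\nu_p^{(r)}:N_p(E)^{\otimes r}\xrightarrow{\ \nu_p^{\otimes r}\ }\End(M)^{\otimes r}\xrightarrow{\ \circ\ }\End(M).
\]

\begin{mydef}
For $\psi\in\Hh_{C_q}(E^{\otimes q})$, let $\Pi_q(\psi)$ be the action of $\nu_q(\tr\psi)$ on $\HP(\A)$. For $\psi\in H_{C_p^r}(E^{\otimes pr})$, apply \eqref{eq:shapiro} in each factor to get a class in $H_{(S^1)^r}(N_p(E)^{\otimes r})$, restrict it to the diagonal circle, and let $\Pi_p^{(r)}(\psi)$ be the action of its image under $\nu_p^{(r)}$.
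\end{mydef}

By the projection formula this agrees with \eqref{eq:Pi}. Formula \eqref{eq:cross} holds with the Koszul sign for the odd maps $\tr$. Naturality of \eqref{eq:shapiro} gives
\begin{equation}\label{eq:PiXi}
\Pi_q(c\,\phi)=\pm\,\Xi(\tr c)(\phi)\qquad\text{for } c\in\Hh_{C_q}(R),\ \phi\in H_{\Sigma_q}(E^{\otimes q}),
\end{equation}
where $\tr c$ is supported on the orbit $S^1/C_q$ of the regular $q$-gon.

\begin{lemma}\label{lem:merge}
Let $z_1,\dots,z_m\in\CC^*$ lie in distinct $C_q$-orbits. Rotating the union of these orbits defines a map $N_q(E^{\otimes m})\to U_{qm}(E)$, and its composite with $\rho$ is $\nu_q\circ N_q(\mu)$.
\end{lemma}
\emph{Proof.} The admissible tuples $(z_1,\dots,z_m)$ form the complement of a complex hyperplane arrangement, which is connected. So we may move all $z_j$ into a small disk about $1$. The configuration is then a regular $q$-gon with the same point of $\Conf_m(\CC)$ inserted at every vertex. \qed

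Let $t_i\in H^2_{C_p^r}(\Z)$ be the class $t$ of the $i$-th factor. Then $\Pi_p^{(r)}(t_i\psi)=t\,\Pi_p^{(r)}(\psi)$. A class corestricted from a subgroup with trivial $i$-th projection is killed by $t_i$, so $\Pi_p^{(r)}$ vanishes on it.

\begin{lemma}\label{lem:sym}
Let $p$ be prime. The group $H_{C_p^r}(E^{\otimes pr})[(t_1\cdots t_r)^{-1}]$ is spanned by Laurent monomials in the $t_i$ times classes restricted from $\Sigma_p^r$. In particular, every $\Pi_p(\psi)$ belongs to $\KS(\A)$.
\end{lemma}
\emph{Proof.} The group is an $\F_p$-vector space, since $pt_1=0$. The Weyl group $\Gamma=(\F_p^\times)^r$ of $C_p^r\subset\Sigma_p^r$ acts on it diagonalizably, and every character of $\Gamma$ is the character of a monomial in the $t_i$. So it suffices to treat a $\Gamma$-invariant class. After multiplying by a power of $(t_1\cdots t_r)^{p-1}$, we may assume it is the image of some $\psi\in H_{C_p^r}(E^{\otimes pr})$. Corestrict $\psi$ to $\Sigma_p^r$ and restrict back. In the double coset formula, each term not indexed by $\Gamma$ is killed by some $t_i$. After localization the result is therefore $(p-1)^r\psi$, a unit multiple of $\psi$. The last assertion follows from the case $r=1$ and \eqref{eq:PiXi}. \qed

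Suppose that $\F_p\subset R$. By \cite[Proposition 6.20]{Che1}, $\psi\cap-$ equals the explicit operation $\prod^{C_p}(\psi,-)$ when $\psi$ is restricted from $\Sigma_p$. By Lemma \ref{lem:sym} this holds for all $\psi$. The transfer vanishes on the first summand of $\Hh_{C_p}(M)=\HP(\A)\oplus\HP(\A)\theta$ and is a nonzero constant on the second. Hence, up to units of $\F_p$,
\begin{equation}\label{eq:compare}
\Pi_p(\psi)=\prod\nolimits_2^{C_p}(\psi,-),\qquad \Pi_p(\theta\psi)=\prod\nolimits_1^{C_p}(\psi,-).
\end{equation}

\section{Equivariant homology of configuration spaces over the integers}
In this section we find generators for the Tate cohomology of $\UConf_n(\CC^*)$ with coefficients in any ring. We also need the version twisted by the sign representation. As in \cite[Section 5.2]{Che1}, we treat it by labelling the points.

\subsection{Labelled configurations}
Fix $\epsilon\in\{0,1\}$ and set
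\[
X_n=\Conf_n(\CC^*)_+\wedge_{\Sigma_n}(S^\epsilon)^{\wedge n},\qquad D_l=\Conf_l(\CC)_+\wedge_{\Sigma_l}(S^\epsilon)^{\wedge l}.
\]
If $a$ has parity $\epsilon$, then $U_n(Ra)$ and $F_l(Ra)$ are the reduced chains of $X_n$ and $D_l$, up to even shifts. The space $X_n$ is the Thom space of an equivariant vector bundle over $\UConf_n(\CC^*)$. For $n\geq1$ it has the homotopy type of a finite $S^1$-CW complex, with finite isotropy groups away from the base point. For a based $S^1$-space $X$ we abbreviate $T(X;R)=\Hh_{S^1}(\widetilde{C}_*(X;R))$.

The argument of $z_1\cdots z_n$ defines an equivariant retraction $\delta:\UConf_n(\CC^*)\to S^1/C_n$ onto the orbit of the regular $n$-gon. Consequently $X_n$ is induced from a $C_n$-space, and \eqref{eq:shapiro} gives
\begin{equation}\label{eq:ntorsion}
n\cdot T(X_n;R)=0 .
\end{equation}

Let $p$ be a prime, $n=pk$ and $1\leq r\leq k$. There is an $S^1$-map
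\[
W_{p,r}:=\big((S^1/C_p)_+\wedge D_{k-r+1}\big)\wedge\big((S^1/C_p)_+\wedge S^\epsilon\big)^{\wedge(r-1)}\longrightarrow X_n .
\]
It stacks $r$ regular $p$-gons, inserts one and the same element of $D_{k-r+1}$ at all vertices of the first, and gives the vertices of each of the others a common label. Put $W_p=\bigvee_{r}W_{p,r}$.

\begin{thm}\label{thm:tate}
Let $n\geq1$.
\begin{enumerate}[label=\roman*)]
\item If $p\mid n$ and $\F_p\subset R$, then $T(W_p;R)\to T(X_n;R)$ is onto.
\item The $\Z[t^{\pm1}]$-module $T(X_n;\Z)$ is a finite direct sum of shifts of $(\Z/p)[t^{\pm1}]$, for primes $p\mid n$, together with one shift of $(\Z/n)[t^{\pm1}]$ if $\epsilon=0$. The latter summand is the one split off by $\delta$.
\item For any $R$, the images of the groups $T(W_p;R)$, $p\mid n$, span a submodule of $T(X_n;R)$ that contains $\ker\delta_*$ if $\epsilon=0$ and is everything if $\epsilon=1$.
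\end{enumerate}
\end{thm}

Part i) is due to Chen \cite[Lemmas 5.10 and 5.21]{Che1}. We recall its proof because the other parts use the same set-up.

Stacking makes $\mathcal{U}=\bigoplus_k\widetilde{H}_*(X_k;\Z)$ an associative ring, on which rotation acts by an odd derivation $B$ with $B^2=0$. Including a disk into $\CC^*$ gives a ring map $\mathcal{D}=\bigoplus_l\widetilde{H}_*(D_l;\Z)\to\mathcal{U}$. Let $x$ generate $\widetilde{H}_\epsilon(D_1;\Z)$ and put $\lambda=Bx$. For $\epsilon=0$, let $y\in H_1(\UConf_2(\CC);\Z)$ be the half twist. We use the following known facts.

\begin{prop}\label{prop:cohen}
\begin{enumerate}[label=\alph*)]
\item $\mathcal{D}$ has no element of order $p^2$, for any prime $p$. Modulo torsion it is $\Z[x]\otimes\Lambda[y]$ if $\epsilon=0$, and $\Lambda[x]$ if $\epsilon=1$.
\item Multiplication gives an isomorphism $\bigoplus_{j=0}^k\widetilde{H}_*(D_{k-j})\,\lambda^j\cong\widetilde{H}_*(X_k)$, with any coefficients.
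\end{enumerate}
\end{prop}

For a), see Cohen's computation of these homology groups and their Bocksteins \cite{Coh}, and also \cite{Vai} for $\epsilon=0$. For $\epsilon=1$ the ring $\mathcal{D}$ is the homology of $\Omega^2S^3$. Statement b) with $\F_p$ coefficients is derived from \cite{Coh} in \cite[Corollary 4.15]{Ros} and \cite[Lemmas 5.6 and 5.19]{Che1}; for $p=2$ the labels only shift degrees. The map in b) comes from an integral chain map between complexes with finitely generated homology. So the statement for all $\F_p$ implies it for all coefficients.

\subsection{The Bockstein differential}
Let $\overline{\mathcal{U}}=\bigoplus_k\overline{\mathcal{U}}_k$ be the quotient of $\mathcal{U}$ by its torsion.

\begin{lemma}\label{lem:rank}
Let $k\geq1$ and let $p$ be any prime. The homology of $B$ on $\overline{\mathcal{U}}_k\otimes\F_p$ has dimension at most $2$ if $\epsilon=0$, and vanishes if $\epsilon=1$.
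\end{lemma}
\emph{Proof.} If $\epsilon=1$, a basis of $\overline{\mathcal{U}}_k$ is given by $x\lambda^{k-1}$ and $\lambda^k=B(x\lambda^{k-1})$.

Let $\epsilon=0$. Then $\overline{\mathcal{U}}_k$ has rank $2k$, with basis
\[
x^{k-j}\lambda^j\quad(0\leq j\leq k),\qquad x^{k-j-2}y\lambda^j\quad(0\leq j\leq k-2).
\]
A loop that encloses the origin and a disk is homologous to the sum of a loop about the origin and a loop about the disk. So for $z\in H_i(\UConf_l(\CC))$, the graded commutator $[\lambda,z]$ comes from $H_{i+1}(\UConf_{l+1}(\CC))$. For $z=x$ it is a full twist, so $\lambda x-x\lambda=\pm2y$. Applying $B$ and dividing by $2$ gives $By=\pm\lambda^2$ in $\overline{\mathcal{U}}$.

By Proposition \ref{prop:cohen} a), the classes $[\lambda,x^my]$ and $yx^my$ are torsion. Hence the span $J$ of the elements $x^my\lambda^j$ is a left ideal of $\overline{\mathcal{U}}$. It follows that
\[
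B(x^my\lambda^j)=B(x^m)\,y\lambda^j\pm x^m\lambda^{j+2}\equiv\pm x^m\lambda^{j+2}\pmod J .
\]
Thus $B$ has rank at least $k-1$ on $\overline{\mathcal{U}}_k\otimes\F_p$. Its homology has dimension at most $2k-2(k-1)=2$. \qed

\emph{Proof of Theorem \ref{thm:tate}.} Write $n=pk$. The space $X_n$ is built from its $C_p$-fixed points by attaching finitely many equivariant cells whose isotropy has order prime to $p$. So the inclusion of the fixed points induces an isomorphism on $T(-;R)$ for every $\Z_{(p)}$-algebra $R$. The map $z\mapsto z^p$ identifies the fixed points with $X_k$, with the rotation action pulled back along the $p$-fold cover. By Lemma \ref{lem:cover}, $T(X_n;R)$ is then computed by
\begin{equation}\label{eq:local}
\big(\widetilde{C}_*(X_k;R)((t)),\ d+ptB\big).
\end{equation}

i) The action on $W_p$ also factors through $S^1/C_p$. By Lemma \ref{lem:cover} it suffices to show that $W_p\to X_k$ is onto in homology. The image of $W_{p,r}$ contains $\widetilde{H}_*(D_{k-r+1})\lambda^{r-1}$, and the image of $W_{p,k}$ also contains $\lambda^k$. These classes span by Proposition \ref{prop:cohen} b).

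ii) By \eqref{eq:ntorsion}, the $p$-primary part of $T(X_n;\Z)$ is a finite sum of shifts of modules $(\Z/p^i)[t^{\pm1}]$. Let $h$ be the number of summands with $i\geq2$. The homology of the first Bockstein on $T(X_n;\F_p)$ has rank $2h$ over $\F_p[t^{\pm1}]$. By \eqref{eq:local}, this Bockstein is the operator
\[
\beta+tB\quad\text{on}\quad\widetilde{H}_*(X_k;\F_p)[t^{\pm1}],
\]
where $\beta$ is the ordinary Bockstein of $X_k$.

Filter this complex by powers of $t$. The filtration is finite in each degree. By Proposition \ref{prop:cohen}, $\mathcal{U}$ has no element of order $p^2$, so the homology of $\beta$ is $\overline{\mathcal{U}}_k\otimes\F_p$. The next differential in the spectral sequence is induced by $tB$. Lemma \ref{lem:rank} now gives $h=0$ for $\epsilon=1$ and $h\leq1$ for $\epsilon=0$.

For $\epsilon=0$, the retract $S^1/C_n$ contributes a summand $(\Z/n)[t^{\pm1}]$. If $p^2\mid n$, this accounts for the only possible summand with $i\geq2$. If $p^2\nmid n$, there is no such summand by \eqref{eq:ntorsion}.

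iii) Let $K$ be the integral Tate complex of $X_n$. Let $K'$ be the fibre of $\delta_*$ if $\epsilon=0$, which is a direct summand of $K$, and let $K'=K$ if $\epsilon=1$. A dg module over $\Z[t^{\pm1}]$ is determined up to quasi-isomorphism by its cohomology. So by ii), $K'$ is a finite sum of shifts of the complexes
\[
K_p=\mathrm{Cone}\big(p:\Z[t^{\pm1}]\to\Z[t^{\pm1}]\big),\qquad p\mid n.
\]
Maps from shifts of $K_p$ to a complex correspond naturally to its mod $p$ cohomology classes. By i), every map from a shift of $K_p$ to $K$ therefore lifts to the integral Tate complex of $W_p$. Hence $K'\to K$ factors through the integral Tate complex of $\bigvee_{p\mid n}W_p$. All these spaces are finite, so tensoring over $\Z[t^{\pm1}]$ with $R((t))$ gives their Tate complexes with coefficients in $R$. The factorization persists, and iii) follows. \qed

The proof also counts the summands. For $\epsilon=0$, the number of copies of $(\Z/p)[t^{\pm1}]$ in $\ker\delta_*$ is $\frac12\dim H_*(\UConf_{n/p}(\CC^*);\F_p)-1$.

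\section{Classification of Kontsevich-Soibelman operations}
We now translate Theorem \ref{thm:tate} into statements about operations, first for arbitrary $\A$ and then for projective $HH^*(\A)$.

\subsection{Proof of Theorem \ref{thm:general}}
Take $\epsilon=0$ and write $L=\Xi(\alpha)(\phi)$ with $\alpha\in T(X_n;R)$. Part i) follows from \eqref{eq:ntorsion}. For ii), Theorem \ref{thm:tate} allows us to assume that $\alpha$ comes either from the orbit of the regular $n$-gon or from one of the spaces $W_{p,r}$. If $\F_p\subset R$, only the second case is needed.

\textbf{The regular $n$-gon.} The indices of the Sylow subgroups $C_q\subset C_n$ have no common factor, so $\Hh_{C_n}(R)$ is spanned by corestrictions from them. Under \eqref{eq:shapiro}, corestriction is pushforward along $S^1/C_q\to S^1/C_n$. We may thus assume that $\alpha$ is the pushforward of $\tr c$, with $c\in\Hh_{C_q}(R)$. Cut the $n$-gon into $q$ blocks of consecutive vertices, and let $\Sigma_q\subset\Sigma_n$ permute the blocks. Lemma \ref{lem:merge} gives
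\[
L=\pm\Pi_q(c\,\phi'),\qquad\phi'=\mu^{\otimes q}(\phi|_{\Sigma_q})\in H_{\Sigma_q}(E^{\otimes q}).
\]

\textbf{Stacks of $p$-gons.} Let $l=n/p-r+1$. By compatibility with stacking and insertion, the restriction of \eqref{eq:Xi} to $W_{p,r}$ factors as
\begin{equation}\label{eq:factor}
\widetilde{C}_*(W_{p,r})\longrightarrow N_p(F_l(E))\otimes N_p(E)^{\otimes(r-1)}\longrightarrow N_p(E)^{\otimes r}\xrightarrow{\ \nu_p^{(r)}\ }\End(M).
\end{equation}
The first two arrows are equivariant for the torus $(S^1)^r$ that rotates the polygons separately. The homotopy fixed points of this torus on $\widetilde{C}_*(W_{p,r})$ are computed by
\[
\big(C_*(\UConf_l(\CC))\otimes\Lambda[\lambda_1,\dots,\lambda_r]\big)[[t_1,\dots,t_r]],\qquad\text{with differential}\quad d+p\sum_it_i\lambda_i .
\]
Restriction to the diagonal circle sets every $t_i$ equal to $t$. Invert $t_1\cdots t_r$ and take the $t_i\lambda_i$ as exterior generators. The differential then no longer involves the $t_i$, so the restriction map has a section, given by $t\mapsto t_1$.

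It follows that $t^m\alpha$ lifts to a torus equivariant class for some $m$. The image of this lift in $H_{(S^1)^r}(N_p(E)^{\otimes r})$ corresponds to a class $\psi\in H_{C_p^r}(E^{\otimes pr})$, and $L=t^{-m}\Pi_p^{(r)}(\psi)$. Lemma \ref{lem:sym} replaces $\psi$ by classes restricted from $\Sigma_p^r$. This proves ii).

Part iii) follows from ii), \eqref{eq:cross} and \eqref{eq:PiXi}, since $\Pi_p^{(r)}$ vanishes when $p$ is invertible in $R$. \qed

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:field}}
The generators of $\G$ lie in $\KS(\A)$. For prime $q$ this is Lemma \ref{lem:sym}. For even $a$ it is \eqref{eq:PiXi}, because $a^{\otimes q}$ is $\Sigma_q$-invariant.

Let $\G'$ be $\G$ itself under either hypothesis of Theorem \ref{thm:main} ii), and the closure of $\G$ otherwise. It is an algebra. By Theorem \ref{thm:general} ii), it suffices to show that all Tate classes of $N_p(E)^{\otimes r}$ and of $N_q(E)$ act by elements of $\G'$, for all primes $p$ and prime powers $q$. We may assume that $p$ and $q$ are not invertible in $R$, since otherwise these Tate groups vanish. In particular the prime in question divides $\operatorname{char}R$.

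\textbf{Step I: reduction to words.} Since $HH^*(\A)$ is projective, it is quasi-isomorphic to $E$. So $E$ is a retract of a free graded module $V$ with zero differential. We take $V$ finitely generated, or bounded below, if $HH^*(\A)$ is. Every class under consideration comes from $N_p(V)^{\otimes r}$ or $N_q(V)$. Choose a homogeneous basis of $V$. Then $N_q(V)$ is a direct sum indexed by the cyclic words of length $q$ in this basis, and $N_p(V)^{\otimes r}$ is a direct sum indexed by $r$-tuples of cyclic words of length $p$.

Let $\sum_mz_mt^m$ be a cocycle in the Tate complex of a direct sum of mixed complexes. For any $m_0$, the coefficients $z_m$ with $m<m_0$ involve finitely many summands. Projecting to those summands gives a cocycle that differs from the original one by $t^{m_0}$ times a cocycle without poles. So every class is a $t$-adic limit of classes supported on finitely many summands. If $V$ is finitely generated, there are only finitely many summands. If $V$ is $\Z$-graded and bounded below, a homogeneous cocycle has only finitely many nonzero coefficients. In all cases it suffices to treat one summand at a time.

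\textbf{Step II: the complexes $N_p(E)^{\otimes r}$.} A nonconstant word of length $p$ gives a free summand of $N_p(V)$, which contributes nothing. We are left with
\[
I_1\otimes\cdots\otimes I_r,\qquad I_i=\Ind_p\chi_i,\quad\chi_i=(Ra_i)^{\otimes p}.
\]
We prove by induction on $r$ that its Tate classes act by elements of $\G$, for all homogeneous $a_i\in HH^*(\A)$. For $r=1$ this is the definition of $\G$.

Let $r\geq2$. There is a $C_p$-map $u:R[m]\to\chi_r$, for some $m$, whose cone is zero or a shift of $R[C_p]$. Indeed, $\chi_r$ is a shifted trivial representation unless $p=2$ and $a_r$ is odd. In that case we take the class of the extension $0\to\mathrm{sgn}\to R[C_2]\to R\to0$. By \eqref{eq:shapiro}, $u$ gives an $S^1$-map $\tr u:R[m+1]\to I_r$.

Applying $\Ind_p(\chi_{r-1}\otimes-)$ to the triangle \eqref{eq:triangle} for $\chi_r$ gives an exact triangle
\[
\Ind_p(\chi_{r-1}\otimes\chi_r)\xrightarrow{\ \iota\ }I_{r-1}\otimes I_r\longrightarrow\Ind_p(\chi_{r-1}\otimes\chi_r)[1].
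\]
The composite of $\mathrm{id}\otimes\tr u$ with the second arrow is a shift of $\Ind_p(\mathrm{id}\otimes u)$, whose cone is free. Hence the map
\begin{equation}\label{eq:kunneth}
(\iota,\ \mathrm{id}\otimes\tr u):\ \Ind_p(\chi_{r-1}\otimes\chi_r)\oplus I_{r-1}[m+1]\longrightarrow I_{r-1}\otimes I_r
\end{equation}
also has a free cone. After tensoring with $I_1\otimes\cdots\otimes I_{r-2}$, it induces an isomorphism on Tate cohomology.

The map $\iota$ includes the locus where the last two polygons are aligned. By Lemma \ref{lem:merge}, classes from the first summand of \eqref{eq:kunneth} act as classes for the shorter sequence $(a_1,\dots,a_{r-2},a_{r-1}\cup a_r)$. Classes from the second summand act as classes for $(a_1,\dots,a_{r-1})$, composed with $\Pi_p(u)\in\G$. This completes the induction. Thus all Tate classes of $N_p(E)^{\otimes r}$ act by elements of $\G'$.

\textbf{Step III: the complexes $N_q(E)$.} A word with stabilizer $C_{q'}\subset C_q$ has the form $w^{\otimes q'}$, and its summand of $N_q(V)$ is $N_{q'}(Rw)$. By Lemma \ref{lem:merge} this summand acts by $C_{q'}$-equivariant cap products with $\mu(w)$. So it remains to show that $\G'$ contains the $C_q$-equivariant cap products with $a$, for every homogeneous $a$ and every $q=p^v$ with $v\geq2$.

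These operations come from $U_q(Ra)$, that is, from $T(X_q;R)$ with $\epsilon$ the parity of $a$. As in \eqref{eq:factor}, a class from $W_{p,r}$ acts through $N_p(E)^{\otimes r}$, so it acts by an element of $\G'$. If $a$ is odd, Theorem \ref{thm:tate} iii) finishes the proof. If $a$ is even and $q\mid\operatorname{char}R$, the operations are generators of $\G$.

In the remaining case, $a$ is even and the $p$-part $q_0$ of $\operatorname{char}R$ satisfies $1<q_0<q$. The Tate groups in question depend only on the $p$-primary factor of $R$, so we may compute them assuming $q_0R=0$. Define
\[
W'=S^1/C_{q_0}\times S^1/C_{q_0}\longrightarrow\UConf_q(\CC^*)
\]
by stacking two regular $q_0$-gons, with a fixed configuration of $q/q_0-1$ points inserted at each vertex of the first. The map $\delta:W'\to S^1/C_q$ has degree one on the second circle, so it is onto in homology. By Lemma \ref{lem:cover} it is onto in Tate cohomology. Theorem \ref{thm:tate} iii) now shows that $T(X_q;R)$ is spanned by classes from $W'$ and $W_p$.

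The mixed complex of $S^1/C_{q_0}$ has rank two over $R$, with $d=B=0$. So the Tate cohomology of $W'$ is spanned over $R((t))$ by cross products. By Lemma \ref{lem:merge}, a cross product acts as the composite of two $C_{q_0}$-equivariant cap products, with $a^{q/q_0-1}$ and with $a$. Both are generators of $\G$. This proves Theorem \ref{thm:main}.

If $R$ is a field of characteristic $p$, then $\Hh_{C_p}((Ra)^{\otimes p})$ is spanned over $R((t))$ by $a^{\otimes p}$ and $\theta a^{\otimes p}$. Corollary \ref{cor:field} follows from \eqref{eq:compare}. \qed

\section{Operations that are not generated in arity $p$}
This section proves Theorem \ref{thm:sharp}. Until Section 5.4 we assume $\F_p\subset R$ and write $\Pi=\Pi_p$. By \eqref{eq:compare}, the operations $\prod_i^{C_p}(\phi,-)$ are among the $\Pi(\psi)$.

\subsection{Commutators and the unit class}
Through the diagonal $\Conf_2(\CC)\to\Conf_2(\CC)^p$, the fundamental class of $\Conf_2(\CC)$ defines a $C_p$-equivariant bracket on $E^{\otimes p}$. We write $\{-,-\}$ for the induced bracket on $\Hh_{C_p}(E^{\otimes p})$. It is graded bilinear over $\Hh_{C_p}(R)$.

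Let $e\in H^{p-1}_{\Sigma_p}(\mathrm{sgn}\otimes\F_p)$ be the Euler class of the reduced permutation representation. Its restriction to $C_p$, also written $e$, is a nonzero multiple of $t^{(p-1)/2}$ if $p$ is odd and is $\theta$ if $p=2$. In both cases it is invertible in $\Hh_{C_p}(\F_p)$.

\begin{lemma}\label{lem:comm}
The graded commutator of $\Pi(\psi)$ and $\Pi(\psi')$ is $\pm\Pi(\{\psi,\psi'\})$. For homogeneous $a,b\in HH^*(\A)$ one has $\{a^{\otimes p},b^{\otimes p}\}=\pm e\,[a,b]^{\otimes p}$.
\end{lemma}
\emph{Proof.} After multiplying by powers of $t$, we may assume $\psi,\psi'\in H_{C_p}(E^{\otimes p})$. Let $Y$ be the space of ordered pairs of distinct $C_p$-orbits in $\CC^*$. If $w_1,w_2$ are the $p$-th powers of the two orbits, then $(w_1,w_2/w_1)$ identifies $Y$ with $\CC^*\times(\CC\setminus\{0,1\})$. The circle acts only on the first factor, which is equivalent to $S^1/C_p$. Choosing a point in each orbit defines a $C_p^2$-cover of $Y$. So $\psi\times\psi'$ gives an $S^1$-map $C_*(Y)\to\End(M)$, as in \eqref{eq:Xi}.

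Let $\gamma_0,\gamma_1$ be small circles about $0$ and $1$, and let $\gamma_\infty$ be a large circle, all counterclockwise. Then $[\gamma_\infty]-[\gamma_0]=[\gamma_1]$. Consider the three classes $\tr(1)\times[\gamma_i]$. Over $\gamma_0$ and $\gamma_\infty$ the two polygons are stacked, in opposite orders. In both cases the class is the equivariant fundamental class of the torus $(S^1/C_p)^2$, with the same orientation. Up to a common sign, these two classes thus give the images of $\tr\psi\otimes\tr\psi'$ under the two orders of composition. Their difference is the graded commutator. Over $\gamma_1$ we have one $p$-gon with the same pair of points inserted at every vertex, and the class acts by $\pm\Pi(\{\psi,\psi'\})$.

For the second assertion, $a$ and $b$ define a map $C_*(S^1;\F_p)\to E$ that sends $[S^1]$ to $\pm[a,b]$. The bracket is the image of $[S^1]$ under $C_*(S^1)\to C_*(S^1)^{\otimes p}\to E^{\otimes p}$. Apart from free $C_p$-summands, the middle complex is spanned by $[pt]^{\otimes p}$ and $[S^1]^{\otimes p}$. Projection to a point shows that the first coefficient of the diagonal class is zero. The second is computed by the diagonal $S^1\to(S^1)^{\wedge p}$, and is therefore $\pm e$. \qed

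Now let $\A$ be graded commutative. The cochains of length zero form a subcomplex $\A\subset E$, split by the projection $\pi:E\to\A$. Let $\mathbf{1}\in\HP(\A)$ be the class of the unit.

We read off three facts from the formula for $\prod^{C_p}$ in \cite[Definition 6.19]{Che1}. It acts on the $p$-fold Hochschild complex, whose words have $p$ distinguished entries. Each cochain is applied to a string of undistinguished entries just before a distinguished one, and the result is multiplied into that entry. The class $\mathbf{1}$ restricts to the word $1\otimes\cdots\otimes1$, which has no undistinguished entries. Hence:
\begin{enumerate}[label=(P\arabic*)]
\item $\Pi(\psi)\mathbf{1}=\Pi(\pi^{\otimes p}\psi)\mathbf{1}$ for every $\psi$.
\item For $c\in\Hh_{C_p}(R)$, the operation $\Pi(c\,1^{\otimes p})$ is multiplication by the transfer of $c$ to $R((t))$. For $c=\theta$ this is a nonzero element of $\F_p$.
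\item For $\psi\in\Hh_{C_p}(\A^{\otimes p})$, the operation $\Pi(\psi)$ is natural for maps of graded commutative dg algebras.
\end{enumerate}

\subsection{A point on the affine line}
We prove Theorem \ref{thm:sharp} i). Let $R=\F_p[s]$ and
\[
\A=R\oplus Rb,\qquad|b|=-1,\quad b^2=0,\quad db=s.
\]
Let $\A'$ be the acyclic complex with the same basis and $db=1$. Define a chain map $f:\A'\to\A$ by $f(1)=s$ and $f(b)=b$.

\textbf{Step I: every $\Pi(\psi)$ preserves $R((t))\cdot\mathbf{1}$.} All terms of $\A^{\otimes p}$ other than $R\,1^{\otimes p}$ and $R\,b^{\otimes p}$ are free over $R[C_p]$. This gives an exact sequence
\[
\Hh_{C_p}(R\,1^{\otimes p})\longrightarrow\Hh_{C_p}(\A^{\otimes p})\longrightarrow\Hh_{C_p}(R\,b^{\otimes p})\xrightarrow{\ \partial\ }\Hh_{C_p}(R\,1^{\otimes p}).
\]
The corresponding map $\partial'$ for $\A'$ is an isomorphism. Naturality for $f^{\otimes p}$ gives $\partial=s^p\partial'$, which is injective. So every class in $\Hh_{C_p}(\A^{\otimes p})$ has the form $c\,1^{\otimes p}$. The claim follows from (P1) and (P2).

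\textbf{Step II: an operation of arity $q=p^2$.} Let $H=\Sigma_p\times\Sigma_{q-p}\subset\Sigma_q$. We compute the homotopy fixed points of all subgroups of $\Sigma_q$ using one free resolution. Let $H$ act on $(\A')^{\otimes p}$ through $\Sigma_p$. This complex is acyclic, so $1^{\otimes p}=d\eta'$ for some cochain $\eta'$ in its homotopy fixed points. We take $\eta'$ to be defined over $\F_p$. Put
\[
\eta=f^{\otimes p}(\eta')\otimes1^{\otimes(q-p)}\in(\A^{\otimes q})^{hH},
\]
and let $\phi$ be the corestriction of $\eta$ to $\Sigma_q$. Since $d\eta=s^p\,1^{\otimes q}$, we have
\[
d\phi=\binom{p^2}{p}s^p\,1^{\otimes q}=0 .
\]
By \eqref{eq:PiXi}, $L=\Pi_q(\phi)$ is a Kontsevich-Soibelman operation of arity $p^2$.

\textbf{Step III: reduction modulo $s$.} We write a bar for reduction modulo $s$, so that $\overline{\A}=\F_p[b]/(b^2)$. The operadic action is given by the same formulae over every ring. Hence reduction intertwines $L$ with $\overline{L}=\Pi_q(\overline{\phi})$.

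Modulo $s$ the map $f$ kills $1$. So $\overline{\eta}$ is a cocycle with values in the line spanned by $b^{\otimes p}\otimes1^{\otimes(q-p)}$. Restrict its coefficient to any subgroup of order $p$ in $H$ that projects nontrivially to $\Sigma_p$. The result is a class $e'\in\Hh^{p-1}_{C_p}(\F_p)$ with $\partial'(e'b^{\otimes p})=\pm1^{\otimes p}$, by the choice of $\eta'$. Thus $e'$ is nonzero, and it is a multiple of $e$ for degree reasons.

The cocycle $\overline{\phi}$ takes values in the span of the words with exactly $p$ letters $b$. The group $C_q$ permutes these words freely, except for the orbit of $w^{\otimes p}$, where $w=b\otimes1^{\otimes(p-1)}$. This word has stabilizer $C_p$. By the double coset formula, the component of $\overline{\phi}$ on it is a nonzero multiple of $e\,w^{\otimes p}$. Free orbits do not contribute to Tate cohomology, so Lemma \ref{lem:merge} gives
\[
\overline{L}=u\,\Pi(e\,b^{\otimes p}),\qquad u\in\F_p^\times .
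\]

The derivation $\partial_b$ of $\overline{\A}$ is a Hochschild cocycle with $\pi(\partial_b)=0$ and $[\partial_b,b]=\pm1$. Put $I=\Pi(\theta e^{-2}\partial_b^{\otimes p})$. Then $I\mathbf{1}=0$ by (P1). The commutator $[I,\overline{L}]$ is a nonzero constant, by Lemma \ref{lem:comm} and (P2).

Let $\kappa:\HP(\overline{\A})\to\F_p((t))$ be induced by the augmentation. The functional $L'\mapsto\kappa(I\,\overline{L'\mathbf{1}})$ is $t$-adically continuous, and we have just shown that it is nonzero on $L$. By Step I it vanishes on the algebra generated by the $\Pi(\psi)$. So $L$ is not in the closure of that algebra. \qed

\subsection{A polynomial ring in infinitely many variables}
We prove Theorem \ref{thm:sharp} ii). Let $p$ be odd and let $\A=\F_p[x_j,y_j:j\geq1]$, placed in even degree. Put
\[
I_i=\Pi(\theta\,\partial_{x_i}^{\otimes p}),\qquad J_j=\Pi(\theta\,\partial_{y_j}^{\otimes p}).
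\]
These operations kill $\mathbf{1}$ by (P1). Let $\kappa:\HP(\A)\to\F_p((t))$ be induced by evaluation at the origin. To $v\in\HP(\A)$ we attach the infinite matrix $m(v)=(\kappa(I_iJ_jv))_{i,j}$ over $\F_p((t))$.

\textbf{Step I: compositions give matrices of finite rank.} Let $\mathfrak{g}$ be the space of all $\Pi(\psi)$. Let $\mathfrak{a}\subset\mathfrak{g}$ be the subspace with $\psi\in\Hh_{C_p}(\A^{\otimes p})$. Let $\mathcal{V}$ be the span of the classes $g_1\cdots g_r\mathbf{1}$ with $r\geq0$ and $g_i\in\mathfrak{a}$. We claim that $g\,g_1\cdots g_r\mathbf{1}\in\mathcal{V}$ for all $g\in\mathfrak{g}$. For $r=0$ this is (P1). The general case follows by induction, since $gg_1=\pm g_1g+[g,g_1]$ and $[g,g_1]\in\mathfrak{g}$ by Lemma \ref{lem:comm}. So the algebra generated by $\mathfrak{g}$ sends $\mathbf{1}$ into $\mathcal{V}$.

A class in $\Hh_{C_p}(\A^{\otimes p})$ is a $t$-adically convergent sum $\sum c_hh^{\otimes p}$ over monomials $h$, with $c_h\in\Hh_{C_p}(\F_p)$. The bracket can be computed term by term, because $\Hh_{C_p}(E^{\otimes p})$ is $t$-adically separated over a field. Lemma \ref{lem:comm} and $\theta^2=0$ then give
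\[
[I_i,\mathfrak{a}]\subset\mathfrak{a},\qquad[J_j,\mathfrak{a}]\subset\mathfrak{a},\qquad[I_i,[J_j,\mathfrak{a}]]=0 .
\]
Move $I_i$ and $J_j$ to the right in $I_iJ_jg_1\cdots g_r\mathbf{1}$. The result is a signed sum over pairs $k\neq l$ of the products in which $g_k$ is replaced by $[I_i,g_k]$ and $g_l$ by $[J_j,g_l]$. By (P2) and (P3), $\kappa(gv)=\kappa(g\mathbf{1})\kappa(v)$ for $g\in\mathfrak{a}$. So each pair $(k,l)$ contributes a matrix of rank at most one. Hence $m(v)$ has finite rank for every $v\in\mathcal{V}$.

\textbf{Step II: an operation giving infinite rank.} Let $\xi=\sum_jx_j\partial_{x_j}\in HH^{odd}(\A)$. Since $\xi^{\otimes p}$ spans the sign representation, $e\,\xi^{\otimes p}$ is a $\Sigma_p$-equivariant class. Put
\[
\Psi=\sum_{j\geq1}(e^{2j}x_j^{\otimes p})\times y_j^{\otimes p}\times(e\,\xi^{\otimes p})\in H_{\Sigma_p^3}(E^{\otimes3p}).
\]
The sum is defined because the $\Z/2$-graded homotopy fixed point complex is a product over the degrees of group cochains. Let $\phi$ be the corestriction of $\Psi$ to $\Sigma_{3p}$, and put $L=\Pi_p^{(3)}(\phi|_{C_p^3})$. Up to sign $L=\Xi(\alpha)(\phi)$, where $\alpha$ is obtained by stacking three copies of $\tr(1)$. So $L$ is an operation of arity $3p$.

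The double coset formula for $\phi|_{C_p^3}$ runs over the $C_p^3$-orbits of ordered partitions of the $3p$ points into three sets of size $p$. If a partition divides one of the polygons, its stabilizer has trivial projection to the corresponding factor, and the term contributes zero. Six terms remain, one for each ordering of the factors of $\Psi$. Put
\[
P_j=\Pi(x_j^{\otimes p}),\qquad Q_j=\Pi(y_j^{\otimes p}),\qquad Z=\Pi(e\,\xi^{\otimes p}).
\]
Here $P_j$ and $Q_j$ are odd, and $Z$ is even. Only one factor of $\Psi$ is odd, so the sign in \eqref{eq:cross} depends only on its position. We obtain the convergent sum
\[
L=\pm\sum_je^{2j}\big(Z[P_j,Q_j]-P_jZQ_j-Q_jZP_j+[P_j,Q_j]Z\big).
\]
Lemma \ref{lem:comm} gives $[P_j,Q_j]=0$, $[Z,Q_j]=0$ and $[Z,P_j]=\pm e^2P_j$. Therefore
\[
L=\pm\sum_je^{2j+2}Q_jP_j .
\]
By the same lemma and (P2), $[I_i,P_i]$ and $[J_j,Q_j]$ are nonzero scalars. All other commutators of an $I$ or $J$ with a $P$ or $Q$ vanish. By continuity, $m(L\mathbf{1})$ is a diagonal matrix whose diagonal entries are all nonzero. So $L\mathbf{1}\notin\mathcal{V}$, and $L$ is not in the algebra generated by $\mathfrak{g}$. \qed

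\subsection{Idempotents over $\Z/n$}
Finally we prove Theorem \ref{thm:sharp} iii). Let $R=\Z/n$, $\A=R\times R$ and $a=(1,0)$. Both $E$ and $M$ are quasi-isomorphic to $R\times R$ in degree zero. So the map \eqref{eq:Xi} for $\phi=a^{\otimes n}$ factors through $H_0(\UConf_n(\CC^*))=R$. The generator of this group acts by the cap product with $a$, which is the projection $L$ onto the first factor. By Lemma \ref{lem:cover}, the map $S^1/C_n\to pt$ is onto in Tate cohomology with coefficients in $R$. Hence $L$ is an operation of arity $n$, and it has additive order $n$.

Now let $n=p^m$. By Theorem \ref{thm:general} i), every operation of arity $1,\dots,n-1$ is killed by $p^{m-1}$. So $p^{m-1}L'$ is a scalar for every $L'$ in the algebra generated by the operations of arity less than $n$. But $p^{m-1}L$ is not a scalar. The topology is discrete in each degree here, so $L$ is not in the closure of that algebra either. \qed

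\end{document}
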